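\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\hgt}{\mathrm{height}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Distortion of random triangulations]{A short proof of the $\ell^2$ distortion lower bound for random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Ransford and Yip proved that a uniform Type~I triangulation of the sphere with $n$ vertices has $\ell^2$ distortion at least $(\log n)^{1/4-o(1)}$ with high probability. We give a short proof, based on a measure-preserving rule for switching between coalescing geodesics. It yields the slightly stronger bound $c(\log n/\log\log n)^{1/4}$.
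\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview}

The \emph{$\ell^2$ distortion} $\Dis(X)$ of a finite metric space $(X,d)$ is the least $L\ge1$ such that some $f:X\to\ell^2$ satisfies
\begin{equation}\label{eq:dis}
L^{-1}d(x,y)\le\|f(x)-f(y)\|\le d(x,y)\quad\text{for all }x,y\in X.
\end{equation}
For spaces with $n$ points, it is $O(\log n)$ in general \cite{bourgain}, $O(\sqrt{\log n})$ for planar graphs \cite{rao}, and $O(\sqrt{\log\log n})$ for trees \cite{matousek}. The planar bound is attained by the diamond graphs \cite{nr} and the Laakso graphs \cite{gkl}. In both families geodesics split and rejoin at every scale, and the parallelogram law penalizes an embedding each time they do.

Miller, Ransford and Yip \cite{mry} found an approximate version of this structure in random triangulations, and deduced that their distortion is at least $(\log n)^{1/4-o(1)}$. Their diamonds are \emph{bubbles}: regions between two geodesics which start close together and take unusually long to coalesce. The main difficulty is to repeat the construction at smaller scales, since conditioning on a bubble changes the law of the map along its lower side. To control this bias, \cite{mry} splits each bubble into two independent explorations, introduces artificial failures, and proves a recursive tail bound over a localized class of embeddings.

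We show that this conditioning can be avoided. If a path switches from the top of a bubble to the bottom by the same rule as from the bottom to the top, then the law of the map ahead of it does not change. A first moment estimate at one scale and a telescoping sum are then enough.

\subsection{Main result}

All triangulations are of Type~I, so they may have loops and multiple edges. We identify a map with its vertex set under the graph distance $d$.

\begin{theorem}\label{thm:main}
Let $\CT_n$ be uniform among the rooted triangulations of the sphere with $n$ vertices. There is a constant $c>0$ such that
\[\p\Big(\Dis(\CT_n)\ge c\Big(\frac{\log n}{\log\log n}\Big)^{1/4}\Big)\to1\quad\text{as }n\to\infty.\]
In particular, $\p(\Dis(\CT_n)\ge(\log n)^{1/4-\delta})\to1$ for every $\delta>0$.
\end{theorem}

The second assertion is \cite[Theorem 1.1]{mry}. We do not improve the exponent $1/4$.

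No result of \cite{mry} is used in the proof. We rely on the skeleton decomposition and its enumeration formulas \cite{krikun,cl,cm}, on one distance estimate of Curien and Le Gall (Lemma~\ref{lem:cl}, also an input to \cite{mry}), and on the fact that $\CT_n$ has polynomially large diameter \cite{legall}.

\subsection{Outline}\label{subsec:outline}

Most of the proof takes place in the lower half-plane triangulation (LHPT) of \cite[Section 3.2]{cl}. Following \cite{mry}, we draw it in the right half-plane.

\subsubsection{The LHPT}
Take a triangle with a vertical left side, and glue its lower side to the root edge of a triangulation of the $(k+2)$-gon, where $k\ge0$. (For $k=0$ this triangulation may be a single edge.) We call the result a \emph{cell with $k$ children}. Read clockwise, its boundary consists of a left edge, a top edge, a right side made of $k$ edges, and a bottom edge. Put $\lambda=12\sqrt3$, and give a cell with $k$ children and $\nu$ inner vertices the weight
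\begin{equation}\label{eq:weight}
12^{1-k}\lambda^{-1-\nu}.
\end{equation}
By \cite[Section 2.1]{cl}, the sum of $\lambda^{-\nu}$ over the triangulations of the $q$-gon is $6^q(2q-5)!!/(8\sqrt3\,q!)$ for $q\ge2$. The cells with $k$ children therefore have total weight
\begin{equation}\label{eq:theta}
\theta(k)=\frac{3\binom{2k}{k}}{2\cdot4^k(k+1)(k+2)}\asymp(k+1)^{-5/2}.
\end{equation}
This is the critical offspring distribution of the skeleton decomposition. In particular \eqref{eq:weight} is a probability distribution, and all random cells below have this law.

Let $(C_x)$ be independent random cells indexed by the \emph{lattice vertices} $x=(t,j)\in\Z_{\ge0}\times\Z$. We call $t$ the \emph{time} and $j$ the \emph{height} of $x$. The lattice vertices at time $t$ form \emph{line} $t$, and the cells they index form \emph{layer} $t$. Writing $k_x$ for the number of children of $C_x$, define
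\[\phi(t,0)=(t+1,0),\qquad\phi(t,j+1)-\phi(t,j)=(0,k_{(t,j)})\quad(j\in\Z).\]
Place $C_{(t,j)}$ with its left edge between $(t,j)$ and $(t,j+1)$, and its right side between $\phi(t,j)$ and $\phi(t,j+1)$. Glue its top edge to the bottom edge of $C_{(t,j+1)}$. The resulting map is the LHPT. We write $\CL$ both for this map and for the array $(C_x)$.

The children of a cell are the cells attached to its right side. Each edge of a line is thus the root of a Galton--Watson tree of cells with offspring distribution $\theta$. These trees form the \emph{skeleton}.

\subsubsection{Geodesics in the LHPT}
A path between two lines visits every line in between. Hence $x,\phi(x),\phi^2(x),\dots$ is a geodesic, which we call \emph{the geodesic from $x$}. The geodesic from $(0,0)$ stays at height $0$. For $h\ge1$, the geodesic from $(0,h)$ passes through $(t,X_t)$, where $X_t$ is the size of generation $t$ in the $h$ trees rooted between $(0,0)$ and $(0,h)$. The two geodesics coalesce when these trees die out.

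\subsubsection{Switching between geodesics}
Fix a large integer $m$ and cut a geodesic segment into $4m$ pieces of length $r$. With probability of order $m^{-2}$, a given cut point is a corner of a bubble whose opening has size $O(r)$ and whose length and width are of order $mr$. So with probability of order $1/m$, the segment has an alternative route along the other side of such a bubble. We choose one of the two routes at random, then one of its pieces at random, and repeat inside that piece. If $f$ satisfies \eqref{eq:dis} with $L$ a small multiple of $\sqrt m$, then the mean squared slope of $f$ along the current segment never decreases, and it increases by at least $1/m$ whenever there are two routes. Slopes are at most $1$, so this cannot continue for more than about $m^2$ rounds.

The bubbles, their proportions, and the use of the parallelogram law on them come from \cite{mry}, which builds on the thin Laakso structures of \cite{bgn,bss}. Telescoping mean squared slopes is the classical argument for diamond and Laakso graphs \cite{nr,gkl}, and doing so along a random path is the idea behind Markov convexity \cite{lnp,mn}. The invariance under switching is an elementary case of Mecke's theorem on bijective point-shifts \cite{mecke}; see also \cite{hl}. What we add is the use of this invariance in place of the exploration process of \cite{mry}, and a transfer to the sphere by direct counting, which bypasses the uniform infinite planar triangulation.

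\subsubsection{Organization}
Section~\ref{sec:skeleton} contains the facts we need about the skeleton. Section~\ref{sec:bubbles} defines the switch and shows that it preserves the law of $\CL$. Section~\ref{sec:lhpt} bounds the distortion of a ball of $\CL$, and Section~\ref{sec:sphere} deduces Theorem~\ref{thm:main}.

\section{Estimates for the skeleton}\label{sec:skeleton}

Under $\p_h$, let $(X_t)$ be a Galton--Watson process with offspring distribution $\theta$ and $X_0=h$. The generating function $g$ of $\theta$ satisfies $(1-g(z))^{-1/2}=1+(1-z)^{-1/2}$; see \cite[Section 2]{cl} or \cite[Section 1]{cm}. Iterating from $z=0$ gives, for $t\ge1$,
\begin{equation}\label{eq:survival}
\p_1(X_t>0)=(t+1)^{-2},\qquad\text{and hence}\qquad\p_h(X_t>0)\le h/t^2.
\end{equation}

For a lattice vertex $x$, let $\CL_x$ be the array whose entry at $(t,j)$ is $C_{\phi^t(x)+(0,j)}$. As a map, this is the whole half-plane to the right of the line through $x$, with heights measured from the geodesic from $x$.

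\begin{lemma}[Markov property]\label{lem:markov}
Fix $t\ge0$, and let $x$ be a vertex of line $t$ whose height is a function of the first $t$ layers. Then $\CL_x$ is independent of these layers and has the law of $\CL$.
\end{lemma}

\begin{proof}
Layer $u$ of $\CL_x$ is layer $t+u$ of $\CL$, shifted by an amount determined by the earlier layers of $\CL$. Given those layers, it is therefore a sequence of independent random cells.
\end{proof}

\begin{lemma}[{A special case of \cite[Proposition 15]{cl}}]\label{lem:cl}
There is an integer $K\ge1$ such that, for all integers $a\ge1$ and $j\ge Ka^2$, the distance in $\CL$ satisfies
\[\p\big(d((0,0),(0,j))<a\big)\le1/64.\]
\end{lemma}

We fix this $K$ from now on. The next lemma says that two geodesics which coalesce late are usually far apart along the way. Its two cases are simple forms of the arguments for \cite[Lemmas 2.3 and 2.8]{mry}.

\begin{lemma}[Separation of geodesics]\label{lem:separation}
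Let $h,s\ge1$ be integers, let $\tau=24Ks$, and write $\phi^t(0,h)=(t,X_t)$. Then
\[\p\big(X_{2\tau}>0\text{ and }d((\tau,0),(\tau,X_\tau))<s\big)\le\frac{h}{16\tau^2}.\]
\end{lemma}

\begin{proof}
Put $u=\tau-s\ge\tau/2$. The event requires $X_u>0$, which has probability at most $4h/\tau^2$. It thus suffices to bound its conditional probability given the first $u$ layers by $1/64$.

If $X_u<9Ks^2$, then by \eqref{eq:survival} the conditional probability that $X_{2\tau}>0$ is at most $9Ks^2/\tau^2\le1/64$.

Suppose instead that $X_u\ge K(3s)^2$. A path of length less than $s$ from $(\tau,0)$ to $(\tau,X_\tau)$ cannot reach line $u$. Extending it backwards along the two geodesics gives a path of length less than $3s$ from $(u,0)$ to $(u,X_u)$ within $\CL_{(u,0)}$. By Lemmas~\ref{lem:markov} and~\ref{lem:cl}, such a path exists with conditional probability at most $1/64$.
\end{proof}

\section{Good bubbles and the switch}\label{sec:bubbles}

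From now on, $m$ is a positive multiple of $120K$. In this section we also fix a \emph{scale} $r$, which is a positive multiple of $10$, and define the integers
\[h=\frac{r^2}{100},\qquad\tau=mr,\qquad s=\frac{\tau}{24K}.\]

\subsection{Definition of good bubbles}

For a lattice vertex $y$, put $y'=y+(0,h)$. The \emph{bubble at $y$} is the region between the geodesics from $y$ and $y'$. We call $y$ and $y'$ its \emph{corners}.

\begin{definition}\label{def:good}
The bubble at $y$ is \emph{long} if the following conditions hold.
\begin{enumerate}[(i)]
\item Exactly one of the $3h$ trees rooted between $y-(0,h)$ and $y+(0,2h)$ reaches generation $r$.
\item $d(\phi^\tau(y),\phi^\tau(y'))\ge s$.
\item $\phi^{3\tau}(y)=\phi^{3\tau}(y')$.
\end{enumerate}
It is \emph{good} if it is long and none of the vertices $\phi^{ir}(y)$, $\phi^{ir}(y')$ with $1\le i\le m$ is a corner of a long bubble.
\end{definition}

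Both properties are functions of $\CL_y$, the same for every $y$. For (ii), this is because a path of length less than $s$ from $\phi^\tau(y)$ cannot leave $\CL_y$.

\begin{lemma}[Corners of long bubbles]\label{lem:corners}
No vertex is a corner of two long bubbles. The two corners of a long bubble are at distance at most $5r$.
\end{lemma}

\begin{proof}
By (ii), a long bubble contains a tree which reaches generation $\tau\ge r$. Two long bubbles with a common corner would therefore violate (i).

Let this tree be rooted at the edge from $w$ to $w^+=w+(0,1)$. The other trees of the bubble do not reach generation $r$, so $\phi^r(y)=\phi^r(w)$ and $\phi^r(w^+)=\phi^r(y')$. Hence $d(y,y')\le2r+1+2r\le5r$.
\end{proof}

\subsection{Probability of a good bubble}

\begin{proposition}\label{prop:good}
The bubble at $(0,0)$ is good with probability at least $1/(3200m^2)$.
\end{proposition}

\begin{proof}
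\emph{Step 1. Long bubbles.} Let $p$ be the probability that the bubble is long. Consider the event that one of its $h$ trees reaches generation $2\tau$ but not $3\tau$, while none of the other $3h-1$ trees in (i) reaches generation $r$. By \eqref{eq:survival}, and since $\tau\ge100$, it has probability at least
\[h\Big(\frac1{(2\tau+1)^2}-\frac1{(3\tau+1)^2}\Big)\Big(1-\frac{3h}{r^2}\Big)\ge h\cdot\frac{0.13}{\tau^2}\cdot0.97\ge\frac{h}{8\tau^2}.\]
This event implies (i), (iii) and $X_{2\tau}>0$. By Lemma~\ref{lem:separation},
\[p\ge\frac{h}{8\tau^2}-\frac{h}{16\tau^2}=\frac1{1600m^2}.\]

\emph{Step 2. Most long bubbles are good.} Suppose that the bubble is long but not good. Then for some $1\le i\le m$ we have $X_{ir}>0$, and one of the at most four bubbles with a corner at $(ir,0)$ or $(ir,X_{ir})$ is long. Given the first $ir$ layers, each of these is long with probability $p$, by Lemma~\ref{lem:markov}. So the bubble is long but not good with probability at most
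\[\sum_{i=1}^m4p\,\p_h(X_{ir}>0)\le\frac{4ph}{r^2}\sum_{i\ge1}\frac1{i^2}\le\frac p2.\qedhere\]
\end{proof}

\subsection{Invariance under switching}

The \emph{switch} at scale $r$ is the map $\sigma$ which exchanges the two corners of every good bubble and fixes all other lattice vertices. It is well defined by Lemma~\ref{lem:corners}. Call a random lattice vertex $x$ \emph{fresh} if $\CL_x$ has the law of $\CL$. A fresh vertex may depend on all of $\CL$; no independence is required.

\begin{lemma}[Switching preserves the law]\label{lem:fresh}
If $x$ is fresh, then so are $\phi(x)$ and $\sigma(x)$. Moreover, $\p(\sigma(x)\ne x)\ge1/(1600m^2)$.
\end{lemma}

\begin{proof}
The arrays $\CL_{\phi(x)}$ and $\CL_{\sigma(x)}$ and the indicator of $\sigma(x)\ne x$ are fixed functions of $\CL_x$, so we may take $x=(0,0)$. The claim about $\phi(x)$ then follows from Lemma~\ref{lem:markov}.

Let $A^+$ and $A^-$ be the sets of arrays for which the bubble at $(0,0)$, respectively at $(0,-h)$, is good. They are disjoint. The shift $S:\CL\mapsto\CL_{(0,h)}$ has inverse $\CL\mapsto\CL_{(0,-h)}$, preserves the law of $\CL$ by Lemma~\ref{lem:markov}, and maps $A^+$ onto $A^-$. The map $\CL\mapsto\CL_{\sigma(0,0)}$ equals $S$ on $A^+$, equals $S^{-1}$ on $A^-$, and is the identity elsewhere. It therefore preserves the law of $\CL$ too. Finally $\p(\sigma(x)\ne x)=2\p(A^+)$, and Proposition~\ref{prop:good} applies.
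\end{proof}

\section{The $\ell^2$ distortion of a ball in the LHPT}\label{sec:lhpt}

Set
\begin{equation}\label{eq:parameters}
M=4m,\qquad N=3200m^2,\qquad T=M^{N+1},\qquad L=\frac{\sqrt m}{288K}.
\end{equation}
Given a lattice vertex $x$ and a scale $r$, we define two routes $(x_j)_{j=0}^M$ and $(\wt x_j)_{j=0}^M$. The first follows the geodesic from $x$, and the second applies the switch at its first $m$ points:
\[x_j=\phi^{jr}(x),\qquad\wt x_0=\sigma(x),\qquad
\wt x_j=\begin{cases}\sigma(\phi^r(\wt x_{j-1})),&0<j<m,\\ \phi^r(\wt x_{j-1}),&m\le j\le M.\end{cases}\]
The $2M$ vertices $x_j,\wt x_j$ with $0\le j<M$, listed with multiplicity, are the \emph{successors} of $x$ at scale $r$. Say that $x$ \emph{branches} at scale $r$ if $\sigma(x_i)\ne x_i$ for some $0\le i<m$.

If $x$ does not branch, the two routes coincide. If it does, then the definition of a good bubble shows that $i$ is unique and that the second route switches only once:
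\begin{equation}\label{eq:route}
\wt x_j=x_j\quad(j<i),\qquad\wt x_j=\phi^{(j-i)r}(\sigma(x_i))\quad(j\ge i).
\end{equation}
In this case, since $(M-i)r\ge3\tau$, Lemma~\ref{lem:corners} and Definition~\ref{def:good} give
\begin{equation}\label{eq:diamond}
d(x_i,\wt x_i)\le5r,\qquad d(x_{i+m},\wt x_{i+m})\ge s,\qquad x_M=\wt x_M.
\end{equation}

If $x$ is fresh, then so is each of its successors, by Lemma~\ref{lem:fresh}. As the $m$ events $\{\sigma(x_i)\ne x_i\}$ are disjoint, the same lemma gives
\begin{equation}\label{eq:branch}
\p(x\text{ branches at scale }r)\ge\frac1{1600m}\quad\text{for every fresh }x.
\end{equation}

For an $\ell^2$-valued function $f$, write $e_t(x)=\|f(\phi^t(x))-f(x)\|^2/t^2$ for its squared slope along the first $t$ steps of the geodesic from $x$.

\begin{lemma}[Diamond inequality]\label{lem:diamond}
If $f$ satisfies \eqref{eq:dis} on a set containing both routes, then
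\[\frac1{2M}\sum_{j=0}^{M-1}\big(e_r(x_j)+e_r(\wt x_j)\big)\ge e_{Mr}(x)+\frac1m\one\{x\text{ branches at scale }r\}.\]
\end{lemma}

\begin{proof}
For $0\le j<M$, put
\[v_j=\frac{f(\phi^r(x_j))-f(x_j)}r,\qquad\wt v_j=\frac{f(\phi^r(\wt x_j))-f(\wt x_j)}r,\]
and let $v$ and $\wt v$ be the averages of these two sequences. Then $\|v\|^2=e_{Mr}(x)\le1$. By the parallelogram law and convexity,
\begin{equation}\label{eq:parallelogram}
\frac1M\sum_j\frac{\|v_j\|^2+\|\wt v_j\|^2}2\ge\Big\|\frac{v+\wt v}2\Big\|^2+\Big(\frac1{2M}\sum_j\|\wt v_j-v_j\|\Big)^2.
\end{equation}
If $x$ does not branch, then $\wt v=v$ and we are done. Otherwise, \eqref{eq:route} and $x_M=\wt x_M$ give
\[\wt v-v=\frac{f(x_i)-f(\wt x_i)}{Mr},\qquad\sum_{j=i+m}^{M-1}(\wt v_j-v_j)=\frac{f(x_{i+m})-f(\wt x_{i+m})}r.\]
By \eqref{eq:dis} and \eqref{eq:diamond}, the first of these vectors has norm at most $5/M$, and the second has norm at least $s/(Lr)=12\sqrt m=6\sqrt M$. The first term on the right of \eqref{eq:parallelogram} is thus at least $\|v\|^2+\langle v,\wt v-v\rangle\ge\|v\|^2-5/M$, and the second is at least $9/M$. Their sum is at least $\|v\|^2+1/m$.
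\end{proof}

Let $B(z,a)$ be the set of vertices within distance $a$ of $z$, with the metric of the surrounding map.

\begin{proposition}\label{prop:ball}
Let $z=(t,0)$ with $t\ge T$. Then, in $\CL$,
\[\p\big(\Dis(B(z,T))\ge L\big)\ge\frac1{3200m}.\]
\end{proposition}

\begin{proof}
\emph{Step 1. A random descent through the scales.} Let $Y_N=(t-T,0)$. For $k=N,\dots,1$, let $Y_{k-1}$ be one of the $2M$ successors of $Y_k$ at scale $M^k$, selected by a uniform index which is independent of $\CL$ and of the other indices. For each fixed choice of the indices, every $Y_k$ is fresh. So by \eqref{eq:branch}, the random variable
\[Z=\sum_{k=1}^N\p\big(Y_k\text{ branches at scale }M^k\mid\CL\big)\in[0,N]\]
satisfies $\E(Z)\ge N/(1600m)=2m$.

\emph{Step 2. The descent stays in the ball.} Let $U\subseteq B(z,T)$ be the set of lattice vertices with time in $[t-T,t]$ whose geodesic passes through $z$. The geodesic from any vertex of the two routes from $x$ passes through $x_M=\phi^{Mr}(x)$. Hence both routes lie in $U$ as soon as $x$ and $x_M$ do. Moreover, if $y$ is a successor of $x$, then $y$ and $\phi^r(y)$ belong to the union of the two routes. By induction, all the routes in Step~1 lie in $U$.

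\emph{Step 3. Telescoping.} Fix a realization of $\CL$ with $\Dis(B(z,T))<L$, and a function $f$ satisfying \eqref{eq:dis} on this ball. For $0\le k\le N$, let $a_k\in[0,1]$ be the average of $e_{M^{k+1}}(Y_k)$ over the indices. Lemma~\ref{lem:diamond} gives
\[a_{k-1}-a_k\ge\frac1m\,\p\big(Y_k\text{ branches at scale }M^k\mid\CL\big).\]
Summing over $1\le k\le N$ shows that $Z\le m$ for this realization. Consequently
\[2m\le\E(Z)\le m+N\,\p\big(\Dis(B(z,T))\ge L\big).\qedhere\]
\end{proof}

The exponent $1/4$ can now be read off from \eqref{eq:parameters}: we have $L\asymp m^{1/2}$ and $\log T\asymp m^2\log m$.

\section{Transfer to the sphere}\label{sec:sphere}

We first find a ball of large distortion inside a finite part of the skeleton. Let $R=7T^2$ and $W=K(2R)^2$. The \emph{block} $Q$ is the submap of $\CL$ formed by generations $0,\dots,R-1$ of the $2W$ trees of cells rooted between $(0,-W)$ and $(0,W)$. Its \emph{boundary} consists of its vertices on lines $0$ and $R$ and on the geodesics from $(0,\pm W)$. Call $Q$ \emph{distorted} if, for the graph distance of $Q$, it has a vertex $z$ such that $B(z,2T)$ avoids the boundary and $\Dis(B(z,T))\ge L$.

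In any graph, a shortest path between two vertices of $B(z,T)$ stays in $B(z,2T)$. So the metric on $B(z,T)$ is determined by the subgraph induced on $B(z,2T)$. In particular, any finite map obtained from a distorted block by gluing along its boundary has distortion at least $L$.

\begin{lemma}[Distorted blocks]\label{lem:block}
The block $Q$ is distorted with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $z_j=(6jT,0)$ for $1\le j\le T$, and consider balls in $\CL$. Since $B(z_j,2T)$ lies strictly between the lines $6jT\pm3T$, the events $\{\Dis(B(z_j,T))\ge L\}$ depend on disjoint sets of layers. By Proposition~\ref{prop:ball}, the probability that none occurs is at most $(1-1/(3200m))^T\le e^{-1}$.

Every vertex of the balls $B(z_j,2T)$ is at distance less than $R$ from $(0,0)$, and these balls avoid lines $0$ and $R$. If one of them meets the geodesic from $(0,W)$, then following that geodesic backwards shows that $d((0,0),(0,W))<2R$. This has probability at most $1/64$ by Lemma~\ref{lem:cl}. The same bound holds for $(0,-W)$, by applying the lemma to $\CL_{(0,-W)}$. Outside these two events, all the balls lie in $Q$ and avoid its boundary. So $Q$ is distorted with probability at least $1-e^{-1}-1/32\ge1/2$.
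\end{proof}

Next we encode a whole triangulation by a single tree of cells. A \emph{cone of height $H\ge1$} is a triangulation of the $1$-gon with a marked vertex $o$, such that the boundary vertex is at distance $H$ from $o$, and the third vertex of the triangle on the boundary loop is at distance $H-1$ from $o$. Given a finite tree of cells, glue its cells as in $\CL$, and in each generation also glue the top edge of the last cell to the bottom edge of the first. The right sides of the last generation become a single vertex $o$. This gluing is a bijection from trees of cells with exactly $H$ generations onto cones of height $H$. It is the skeleton decomposition of \cite[Section 2.2]{cm}, for cones of perimeter $1$.

Let $\CC$ be the cone obtained from a Galton--Watson tree of random cells. Below, $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{lemma}[Comparison with the cone]\label{lem:cone}
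For all $n\ge3$ and $H\ge1$,
\[\p\big(\Dis(\CT_n)<L,\ \diam(\CT_n)\ge H\big)\le Cn^{7/2}\,\p\big(\Dis(\CC)<L,\ \hgt(\CC)\ge H\big).\]
\end{lemma}

\begin{proof}
\emph{Step 1. The law of $\CC$.} Consider a cone with $n$ vertices. Summing over its cells, we have $\sum(1-k)=1$, because they form a tree. Also $\sum(1+\nu)=n-1$, because each cell accounts for its inner vertices and the lower end of its left edge, and this counts every vertex except $o$ once. By \eqref{eq:weight}, $\CC$ equals this cone with probability $12\lambda^{1-n}$.

\emph{Step 2. From triangulations to cones.} In each rooted triangulation with $n$ vertices and diameter at least $H$, choose vertices $\rho$ and $o$ with $d(\rho,o)\ge H$, and a geodesic from $\rho$ to $o$. Double its first edge, draw a loop at $\rho$ inside the resulting $2$-gon, and take the inside of the loop as the boundary face. This gives a cone of height at least $H$ with the same vertices and distances. The cone determines the triangulation up to the choice of its root among $6n-12$ oriented edges, so each cone arises at most $6n$ times.

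There are at least $c\lambda^nn^{-5/2}$ rooted triangulations with $n$ vertices \cite[Section 2.1]{cl}, so $\CT_n$ equals a given one with probability at most $Cn^{5/2}\lambda^{-n}$. Comparing with Step~1 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Choice of parameters.} For large $n$, let $m$ be the largest multiple of $120K$ for which $T\le n^{1/100}$. Since $\log T=(3200m^2+1)\log(4m)$, we have
\[L\asymp m^{1/2}\asymp\Big(\frac{\log n}{\log\log n}\Big)^{1/4}.\]
Put $H=\lceil n^{1/5}\rceil$ and $J=\lfloor H/(R+1)\rfloor$, so that $J\ge cn^{1/5}T^{-2}$.

\emph{Step 2. A tall cone contains a distorted block.} Reveal the cells of $\CC$ one generation at a time. For each $0\le j<J$ such that generation $j(R+1)$ is non-empty, perform a trial. The trial succeeds if the first cell of that generation has exactly $2W$ children, and its descendants in the next $R$ generations, glued as in $\CL$, form a distorted block. In that case $\Dis(\CC)\ge L$, since the remaining gluings involve only the boundary of the block.

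Different trials use disjoint sets of generations. By Lemma~\ref{lem:block} and \eqref{eq:theta}, given the earlier generations, each trial performed succeeds with probability at least $\theta(2W)/2\ge cT^{-10}$. If $\hgt(\CC)\ge H$, then all $J$ trials are performed. Therefore
\[\p\big(\Dis(\CC)<L,\ \hgt(\CC)\ge H\big)\le(1-cT^{-10})^J\le\exp(-cn^{2/25}),\]
where we used $n^{1/5}T^{-12}\ge n^{2/25}$.

\emph{Step 3. Conclusion.} Lemma~\ref{lem:cone} now gives
\[\p(\Dis(\CT_n)<L)\le\p(\diam(\CT_n)<H)+Cn^{7/2}\exp(-cn^{2/25}).\]
By \cite[Theorem 1.1]{legall}, $n^{-1/4}\diam(\CT_n)$ converges in law to a positive multiple of the diameter of the Brownian sphere, which is almost surely positive. Both terms on the right thus tend to $0$.
\end{proof}

\end{document}
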